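\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\tr}{{\rm tr}\,}

\title{Holographic correlators of chiral primaries at finite density and temperature beyond the geodesic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine the two-point function of the half-BPS operator $\tr Z^J$ in strongly coupled planar ${\cal N}=4$ SYM, at non-zero temperature and with three independent R-charge chemical potentials, for every $J\ge 2$. We show that the dual Kaluza-Klein mode decouples on any solution of $U(1)^3$ gauged supergravity and derive its wave equation. On the rotating D3-brane this is a Heun equation, which gives the spectral function at all frequencies and momenta.

In position space we find a closed formula for the whole non-analytic part of the correlator, as a series in the Gegenbauer polynomials $C_S^{(1)}(\xi)$, and show that the short-distance expansion converges. The Ward identities of the R-current and of the stress tensor hold exactly at finite $J$. The geodesic expansion, whose first terms were known for two equal chemical potentials, is recovered order by order as the leading term at large $J$. Finally, we obtain the rate of decay at large spatial distance.}

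\begin{document}
\maketitle
\flushbottom

\section{Introduction}

This paper is about two-point functions of R-charged operators in the strongly coupled ${\cal N}=4$ plasma at finite density. The plasma is dual to non-extremal rotating D3-branes, whose three angular velocities are the chemical potentials for the Cartan subalgebra of $SO(6)$ \cite{KLT,Cvetic:1999}. Its simplest charged probes are the chiral primaries $\tr Z^J$, with dimension and R-charge both equal to $J$.

Georgiou and Zoakos \cite{GZ} computed their two-point function for $J\to\infty$, on the background with two equal chemical potentials and the third set to zero. They extended the geodesic method of \cite{RGR}, obtained the first terms of the short-distance expansion and matched them to the thermal operator product expansion (OPE) \cite{Iliesiu}. Going to finite $J$ requires the wave equation of the dual field. For $J>2$ this field is a Kaluza-Klein mode of the ten-dimensional metric and five-form, and it lies outside five-dimensional supergravity.

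Much is known at finite dimension once a wave equation is given. For minimally coupled scalars, OPE coefficients follow from a near-boundary expansion \cite{FH}, also on the Reissner-Nordstr\"om brane \cite{Ceplak}, and momentum space correlators follow from Heun connection formulae \cite{Dodelson,Bhatta}. For unequal R-charges the correlator of the neutral operator $T_{xy}$ was analysed in \cite{Oh}.

The work closest to ours on the wave equation itself uses exceptional field theory \cite{HS,MS,DMS}. Eloy et al.\ \cite{Eloy} developed Kaluza-Klein perturbation theory in this language and isolated, on a near-horizon geometry with three equal charges, sectors that have nothing to mix with. Liu, Miao and Tang \cite{Liu} used this to show that the chiral primaries are minimally coupled when the five-dimensional scalars are trivial. We use the same selection rule. Unequal chemical potentials, including those of \cite{GZ}, switch on the scalars, and we derive the coupling to them for all $J$. For $J=2$ it is contained in \cite{CLP}.

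In section \ref{sec:setup} we present the background and derive the wave equation \eqref{master}. In section \ref{sec:OPE} we collect what the OPE predicts at finite $J$ and compare with the thermodynamics of the brane. In section \ref{sec:exact} we obtain the exact spectral function \eqref{rho} and the behaviour at large spatial distance. Section \ref{sec:short} contains the all-order short-distance formula \eqref{main}, its first terms \eqref{explicit}, and its reduction to \cite{GZ} at large $J$. Throughout we work in classical type-IIB supergravity with the standard holographic dictionary.

\section{Background and wave equation for the chiral primaries}
\label{sec:setup}

\subsection{Rotating D3-branes}

We set the $AdS$ radius to one. A solution of five-dimensional $U(1)^3$ gauged supergravity, with gauge fields $A^i$ and scalars obeying $X_1X_2X_3=1$, lifts to the type-IIB metric \cite{Cvetic:1999}
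\begin{equation}\label{uplift}
ds^2=\tilde\Delta^{\frac12}ds_5^2+\tilde\Delta^{-\frac12}\sum_{i=1}^3X_i^{-1}\Big[d\mu_i^2+\mu_i^2\,(d\phi_i-A^i)^2\Big],\qquad \tilde\Delta=\sum_iX_i\mu_i^2\,,
\end{equation}
where $\sum_i\mu_i^2=1$. The rotating D3-brane corresponds to
\begin{equation}\label{brane}
ds_5^2=Q^{\frac13}\Big[-\frac PQ\,dt^2+d\vec x^{\,2}+\frac{du^2}{4P}\Big],\qquad X_i=\frac{Q^{\frac13}}{u+r_i^2}\,,\qquad A^i=A_i\,dt=\frac{\eta^2r_i}{u+r_i^2}\,dt\,,
\end{equation}
with
\begin{equation}
Q=(u+r_1^2)\,Q_1\,,\qquad Q_1=(u+r_2^2)(u+r_3^2)\,,\qquad P=Q-\eta^4u\,.
\end{equation}
The horizon is the largest root $u_1>0$ of $P$, which we take to be simple. Since $P(0)\ge0$ and the roots add up to $-\sum_ir_i^2$, they are ordered as $u_1>u_2\ge0>u_3$. The temperature, chemical potentials, R-charge densities and energy density are \cite{HO}
\begin{equation}\label{thermo}
T=\frac{P'(u_1)}{2\pi\eta^2\sqrt{u_1}}\,,\qquad \Omega_i=A_i(u_1)\,,\qquad {\cal J}_i=\frac{N^2\eta^2r_i}{4\pi^2}\,,\qquad \varepsilon=\frac{3N^2\eta^4}{8\pi^2}\,.
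\end{equation}
We will also need
\begin{equation}
\sigma=\sum_ir_i^2\,,\qquad e_i=r_i^2-\frac\sigma3\,,\qquad E_2=e_1e_2+e_1e_3+e_2e_3\,,\qquad E_3=e_1e_2e_3\,.
\end{equation}

Let ${\cal O}^\dagger\propto\tr Z^J$ be the unit-normalised single-particle operator which creates $J$ units of angular momentum along $\phi_1$. The other two planes are covered by permuting the $r_i$. Our goal is the Euclidean correlator
\begin{equation}
G(x)=\langle{\cal O}(\tau,\vec x)\,{\cal O}^\dagger(0)\rangle\,,\qquad |x|^2=\tau^2+\vec x^{\,2}\,,\qquad \xi=\frac\tau{|x|}\,.
\end{equation}
The two string orientations of \cite{GZ}, called $\theta=\pi/2$ and $\theta=0$ there, correspond to $(r_1,r_2,r_3)=(0,r_0,r_0)$ and $(r_0,r_0,0)$. In both cases $u_1=\eta^2-r_0^2=\pi^2T^2$, and the non-zero chemical potentials equal $\Omega=r_0$.

\subsection{The wave equation}
\label{sec:wave}

Here the background is any solution of the form \eqref{uplift}. Let $y^a$, $a=1,\dots,6$, be embedding coordinates of $S^5$, and set $w=y^1+iy^2=\mu_1e^{i\phi_1}$ and $L_{ab}=y_a\partial_b-y_b\partial_a$. We use two facts about the $E_{6(6)}$ formulation of type-IIB supergravity \cite{HS,MS,DMS}.

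First, once the generalised frame of $S^5$ is factored out, the fields are those of five-dimensional ${\cal N}=8$ supergravity with arbitrary dependence on $y$. The action has $y$-independent coefficients built from the embedding tensor. The internal derivatives $\partial_A$, with $A$ in the ${\bf 27}=({\bf 15},{\bf 1})+({\bf 6},{\bf 2})$ of $SL(6)\times SL(2)$, equal $L_{ab}$ on the $\bf 15$ and vanish on the rest.

Second, when the five-dimensional metric is independent of $y$, the scalar matrix $M_{AB}$ enters the Lagrangian through
\begin{equation}\label{Lag}
\tfrac1{24}D_\mu M^{AB}D^\mu M_{AB}-\tfrac14M_{AB}F^A_{\mu\nu}F^{B\mu\nu}-V_0-V_1-V_2\,.
\end{equation}
Here $V_0$ is the potential of the gauged supergravity, $V_1$ is an $E_{6(6)}$ invariant linear in both the embedding tensor and $\partial_AM$, and
\begin{equation}\label{V2}
V_2=-\tfrac1{24}M^{AB}\partial_AM^{CD}\partial_BM_{CD}+\tfrac12M^{AB}\partial_AM^{CD}\partial_DM_{BC}\,.
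\end{equation}

\subsubsection*{\underline{Decoupling}}

Expand all fluctuations in scalar harmonics of degree $\ell$. The $L_{ab}$ preserve $\ell$, and the background is independent of $y$ and invariant under rotations of $\phi_1$. The linearised equations therefore preserve both $\ell$ and the total $\phi_1$ charge.

A harmonic has charge at most $\ell$, with equality only for $w^\ell$. The five-dimensional bosons lie in the $\bf 1$, $\bf 6$, $\bf 10$, $\overline{\bf 10}$, $\bf 15$ and ${\bf 20}'$ of $SO(6)$. They all have charge at most one, except for a single scalar of charge two in the ${\bf 20}'$. Hence exactly one mode of degree $\ell$ has charge $J=\ell+2$, and it obeys a closed equation. It is the highest-weight state of the $[0,J,0]$ dual to the chiral primary.

The ${\bf 20}'$ scalars form a symmetric unimodular matrix $\Lambda^{ab}$, with $M^{[ab][cd]}=\Lambda^{ac}\Lambda^{bd}-\Lambda^{ad}\Lambda^{bc}$ on the $\bf 15$. We parametrise the mode by
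\begin{equation}\label{ansatz}
\Lambda={\rm diag}\big(X_1e^{j},X_2,X_2,X_3,X_3\big),\qquad j=\chi\,vv^T+{\rm c.c.}\,,\qquad \chi=s(x)\,w^\ell\,,
\end{equation}
where $v=(1,i)^T/\sqrt2$. The $2\times2$ matrix $j$ is traceless, with $j^2=|\chi|^2$ and $y^Tj\,y={\rm Re}\,(s\,w^J)$.

\subsubsection*{\underline{Quadratic action}}

We now evaluate \eqref{Lag} to second order in $\chi$. A trace of two $SL(6)$ generators in the $\bf 27$ is six times the trace in the $\bf 6$. The first term is therefore $-\frac14\tr(\Lambda^{-1}D\Lambda)^2$, and it contributes $-\frac12|D\chi|^2$ with $D=\nabla+iJA^1$. The second term involves only $[12]$, $[34]$ and $[56]$ components. It is independent of $\chi$ because $\det e^j=1$. The potential $V_0=\tr\Lambda^2-\frac12(\tr\Lambda)^2$ \cite{Cvetic:2000} gives
\begin{equation}\label{V0}
V_0\to\tfrac12\big[4X_1^2-4X_1(X_2+X_3)\big]|\chi|^2\,.
\end{equation}

For $V_2$, let $a,b,c\in\{1,2\}$ and $\alpha\in\{3,\dots,6\}$, and write $\Lambda_\alpha$ for the diagonal entries of $\Lambda$. On the $\bf 15$ the matrix $j$ acts only on the components $[a\alpha]$. The two terms of \eqref{V2} become, respectively,
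\begin{align}
&\tfrac12X_1^2|L_{12}\chi|^2+\tfrac12X_1\sum_{a,\alpha}\Lambda_\alpha|L_{a\alpha}\chi|^2\,,\nonumber\\
&-\tfrac12X_1\sum_\alpha\Lambda_\alpha\,(L_{a\alpha}j_{cb})(L_{b\alpha}j_{ac})=-X_1\sum_\alpha\Lambda_\alpha|\bar v_aL_{a\alpha}\chi|^2\,.
\end{align}
We have $L_{12}w^\ell=i\ell w^\ell$ and $L_{a\alpha}w^\ell=-\sqrt2\,\ell\,v_ay_\alpha w^{\ell-1}$. For $\ell\ge1$ and each $\alpha$, integration over $S^5$ gives $\int y_\alpha^2|w|^{2\ell-2}=\frac1{2\ell}\int|w|^{2\ell}$. Under the integral, therefore,
\begin{equation}\label{V2res}
V_2\to\tfrac12\big[\ell^2X_1^2-2\ell X_1(X_2+X_3)\big]|\chi|^2\,.
\end{equation}

The term $V_1$ is fixed by covariance up to a constant. The embedding tensor of the $SO(6)$ gauging is the symmetric matrix $\delta_{ab}$. In an $SL(6)$ frame where $\Lambda=1$ at the point considered, it lies in the ${\bf 1}+{\bf 20}'$, while $\partial_A\Lambda$ lies in ${\bf 15}\otimes{\bf 20}'$. This product contains the ${\bf 20}'$ once and no singlet. Hence $V_1\propto\Lambda^{ad}L_{cd}\Lambda^{ac}$, summed over all six values of each index. On \eqref{ansatz} only the upper block contributes, and the quadratic term is proportional to $X_1^2\,{\rm Im}(\bar\chi L_{12}\chi)$. Thus
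\begin{equation}\label{V1}
V_1\to\tfrac12\,\kappa\,\ell\,X_1^2|\chi|^2\,,
\end{equation}
where the number $\kappa$ depends neither on $\ell$ nor on the background.

At $X_i=1$ the sum of \eqref{V0}, \eqref{V2res} and \eqref{V1} gives the mass squared $\ell^2+(\kappa-4)\ell-4$. The $AdS_5\times S^5$ value for this mode is $J(J-4)=\ell^2-4$ \cite{KRvN,DMS}, so $\kappa=4$. We arrive at
\begin{equation}\label{master}
\boxed{\;\big(\nabla+iJA^1\big)^2s=\Big[J^2X_1^2-2J\,X_1(X_2+X_3)\Big]s\,,\qquad J\ge2\,.\;}
\end{equation}
For $X_i=1$ this is the equation of \cite{Eloy,Liu}. The terms of order $J^2$ are the null condition for a particle at $\mu_1=1$ in \eqref{uplift}, which is the starting point of \cite{GZ}. The term linear in $J$ is invisible to geodesics.

On the brane \eqref{brane}, with $s=e^{-i\omega t+i\vec k\cdot\vec x}s(u)$, equation \eqref{master} reads
\begin{equation}\label{radial0}
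4(Ps')'+\Big[\frac QP(\omega-JA_1)^2-k^2-\frac{J^2Q_1}{u+r_1^2}+2JQ_1'\Big]s=0\,.
\end{equation}
Using $Q=P+\eta^4u$, the denominators $u+r_1^2$ cancel and we are left with
\begin{gather}
4(Ps')'+\Big[\omega^2-k^2+2JQ_1'+\frac{\cal N}{P}\Big]s=0\,,\nonumber\\
{\cal N}(u)=\eta^4u\,\omega^2-2J\eta^2r_1Q_1\,\omega+J^2Q_1(\eta^4-Q_1)\,.\label{radial}
\end{gather}
The only singular points are $u_1,u_2,u_3$ and $\infty$, and all four are regular.

\section{OPE and agreement with the thermodynamics}
\label{sec:OPE}

An operator of dimension $d$ and spin $S$ contributes to $|x|^{2J}G$ a multiple of $|x|^dC_S^{(1)}(\xi)$ \cite{Iliesiu}. At strong coupling the operators of twist $d-S=2$ are the ${\bf 20}'$ scalar, the R-current and the stress tensor. Their OPE coefficients are protected, so they test \eqref{master} at finite $J$. The calculation of section \ref{sec:short} gives, for every $J\ge2$,
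\begin{equation}\label{twist2}
|x|^{2J}G\,\Big|_{\text{twist }2}=\frac J2\,e_1|x|^2-\frac J{12}\,\eta^2r_1\,C_1^{(1)}(\xi)|x|^3+\frac J{120}\,\eta^4\,C_2^{(1)}(\xi)|x|^4\,.
\end{equation}

For the current, the Ward identity fixes the three-point coefficient to $-J/(2\pi^2)$, and the two-point normalisation is $3N^2/(4\pi^4)$ \cite{GZ,OP}. For the stress tensor the corresponding numbers are $-2J/(3\pi^2)$ and $10N^2/\pi^4$ \cite{OP}, and $\langle T_{\mu\nu}\rangle x^\mu x^\nu=-\frac\varepsilon3|x|^2C_2^{(1)}(\xi)$. The OPE therefore predicts the terms
\begin{equation}
-\frac{\pi^2J\,{\cal J}_1}{3N^2}\,C_1^{(1)}(\xi)|x|^3+\frac{\pi^2J\,\varepsilon}{45N^2}\,C_2^{(1)}(\xi)|x|^4\,.
\end{equation}
Comparison with \eqref{twist2} returns the densities \eqref{thermo}. The matching found in \cite{GZ} thus holds for each of the three charges and receives no $1/J$ correction.

The scalar term tests the mass in \eqref{master}. Suppose the mass squared were $c\,X_1^2-c'X_1(X_2+X_3)$, where $c-2c'=J(J-4)$ fixes the dimension. The first coefficient in \eqref{twist2} would then be $(2c-c')\,e_1/(4J-4)$. In the field theory it is proportional to $J$ \cite{LMRS}, and the five-dimensional case $J=2$ fixes the constant of proportionality. This forces $2c-c'=2J(J-1)$, so that $c=J^2$ and $c'=2J$. Both coefficients of section \ref{sec:wave} are confirmed.

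\section{Two-point function at arbitrary distance}
\label{sec:exact}

Set $\varpi=\omega-J\Omega_1$. Equation \eqref{radial0} can be written as
\begin{equation}\label{pencil}
({\sf H}+k^2)\,s=\frac QP\big[\varpi^2+2J\varpi(\Omega_1-A_1)\big]s\,,\qquad {\sf H}=-4\partial_uP\partial_u+J^2W-2JQ_1'\,,
\end{equation}
where
\begin{equation}\label{Wdef}
W=\frac{Q_1}{u+r_1^2}-\frac QP\,(\Omega_1-A_1)^2\,.
\end{equation}
The operator $\sf H$ is self-adjoint in $L^2(du)$ on functions that are regular at $u_1$ and fall off as $u^{-J/2}$. Let $M_J^2$ be its lowest eigenvalue. We assume $M_J^2>0$, which says that $\cal O$ does not condense. In section \ref{sec:large} we show that this holds on every background \eqref{brane} once $J$ is large enough. The stability of other sectors does not enter the calculation.

\subsection{Spectral function}

The partial fraction decomposition of the bracket in \eqref{radial} is
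\begin{equation}
{\cal E}-J(J-4)\,u-4\sum_{m=1}^3\frac{\theta_m^2P'(u_m)}{u-u_m}\,,
\end{equation}
where
\begin{equation}
{\cal E}=\omega^2-k^2+J^2r_1^2-J(J-2)(r_2^2+r_3^2)\,,\qquad \theta_m^2=-\frac{{\cal N}(u_m)}{4P'(u_m)^2}\,.
\end{equation}
The exponents at $u_m$ are $\pm\theta_m$. The ingoing choice at the horizon is $\theta_1=-i\varpi/(4\pi T)$, and the signs of $\theta_2$ and $\theta_3$ do not matter. We write the ingoing solution as
\begin{equation}
s=\zeta^{\theta_1}(1-\lambda\zeta)^{\theta_3}(1-\zeta)^{\frac J2}\,h(\zeta)\,,\qquad \zeta=\frac{u-u_1}{u-u_2}\,,\qquad \lambda=\frac{u_2-u_3}{u_1-u_3}\in(0,1)\,.
\end{equation}
Then $h$ solves a Heun equation with singular points $0,1,1/\lambda,\infty$. Its Taylor coefficients obey $c_{-1}=0$, $c_0=1$ and
\begin{align}
(n+1)(n+1+2\theta_1)\,c_{n+1}={}&\Big\{n\big[(1+\lambda)(n+2\theta_1)+J-1+\lambda(1+2\theta_3)\big]+q\Big\}c_n\nonumber\\
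&-\lambda\Big[\big(n-1+\theta_1+\theta_3+\tfrac J2\big)^2-\theta_2^2\Big]c_{n-1}\,,\label{rec}
\end{align}
with
\begin{equation}
q=\lambda\big[(\theta_1+\theta_3)(\theta_1+\theta_3+1)-\theta_2^2\big]+(J-1)\theta_1+\frac J2+\frac{J(J-4)u_1-{\cal E}}{4(u_1-u_3)}\,.
\end{equation}

We read off the source from the large-order behaviour of $c_n$, as in \cite{SS}. Since $\lambda<1$, the only singularity of $h$ in the closed unit disc is the boundary point $\zeta=1$. For $J>2$ we have $h\sim h_*(1-\zeta)^{2-J}$ there, and Darboux's theorem gives $n^{3-J}c_n\to h_*/\Gamma(J-2)$. We may therefore define
\begin{equation}\label{F}
{\cal F}(\omega,k)=(1-\lambda)^{\theta_3}(u_1-u_2)^{2-\frac J2}\lim_{n\to\infty}n^{3-J}c_n\,.
\end{equation}
Near the boundary $s={\sf A}\,u^{J/2-2}(1+\dots)+{\sf B}\,u^{-J/2}(1+\dots)$, with ${\sf A}=\Gamma(J-2){\cal F}$. For a unit-normalised operator the retarded function is $G_R=\pi^2\frac{\Gamma(J-2)}{\Gamma(J)}\,{\sf B}/{\sf A}$, up to contact terms.

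For real $\omega$ and $k$ the equation is real, so $P(\bar ss'-s\bar s')$ is constant. It equals $-i\varpi\eta^2\sqrt{u_1}$ at the horizon and $-2i(J-2)\,{\rm Im}(\bar{\sf A}{\sf B})$ at the boundary. The spectral function $\rho={\rm Im}\,G_R$ is therefore
\begin{equation}\label{rho}
\boxed{\;\rho(\omega,k)=\frac{\pi^2\eta^2\sqrt{u_1}}{2\,\Gamma(J)\Gamma(J-1)}\;\frac{\omega-J\Omega_1}{|{\cal F}(\omega,k)|^2}\,.\;}
\end{equation}
For $J=2$ one has instead $s=({\cal F}\log u+{\sf B})/u+\dots$ and $G_R=\pi^2{\sf B}/{\cal F}$. The same steps again give \eqref{rho}.

For real $k$ there are no poles with ${\rm Im}\,\varpi>0$. Indeed, a pole gives a normalisable solution of \eqref{pencil}, for which $\langle{\sf H}+k^2\rangle/\varpi-\varpi\langle Q/P\rangle$ must be real. Both of these terms have negative imaginary part. The usual spectral representation then applies, and for $0<\tau<1/T$
\begin{equation}\label{full}
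G(x)=\int\frac{d\omega\,d^3k}{(2\pi)^4}\;e^{-\omega\tau+i\vec k\cdot\vec x}\;\frac{2\rho(\omega,k)}{1-e^{-(\omega-J\Omega_1)/T}}\,.
\end{equation}

\subsection{Large spatial distance}
\label{sec:large}

The decay in $|\vec x|$ is governed by the poles in $k^2$ at the Matsubara frequencies $\varpi=2\pi inT$. For $n=0$ the nearest pole is at $k^2=-M_J^2$. Its residue is proportional to the square of the coefficient of $u^{-J/2}$ in the ground state of $\sf H$, which is non-zero. For $n\ne0$, the real part of the expectation value of \eqref{pencil} gives ${\rm Re}(-k^2)\ge M_J^2+(2\pi nT)^2$, because $Q/P>1$. Hence
\begin{equation}
G\propto\frac{e^{-J\Omega_1\tau}\,e^{-M_J|\vec x|}}{|\vec x|}\qquad\text{as }|\vec x|\to\infty\,.
\end{equation}
At finite $J$, the number $-M_J^2$ is the largest zero in $k^2$ of ${\cal F}(J\Omega_1,k)$.

To find its large $J$ limit, insert $\Omega_1-A_1=\Omega_1(u-u_1)/(u+r_1^2)$ in \eqref{Wdef}. This gives
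\begin{equation}
W=\frac{Q_1\big[(u-u_2)(u-u_3)-\Omega_1^2(u-u_1)\big]}{(u+r_1^2)(u-u_2)(u-u_3)}=\frac{Q_1\,(u-u_*)}{(u-u_2)(u-u_3)}\,,
\end{equation}
with $u_*=\Omega_1^2-u_1-r_2^2-r_3^2$. In the second step we used that the bracket vanishes at $u=-r_1^2$, which follows from $P(-r_1^2)=\eta^4r_1^2$. At $u=u_1$ the bracket equals $P'(u_1)>0$. So $u_*<u_1$, and $W>0$ on $[u_1,\infty)$.

Since $W\sim u$ at infinity, the constant $C=\sup_{u\ge u_1}2Q_1'/W$ is finite. For $J>C$ we have ${\sf H}\ge J(J-C)\min W>0$, as promised. In the other direction, a fixed trial function supported where $W<\min W+\delta$ gives $M_J^2\le J^2(\min W+\delta)+O(1)$, for any $\delta>0$. Therefore
\begin{equation}
\lim_{J\to\infty}\frac{M_J^2}{J^2}=\min_{u\ge u_1}W(u)\,.
\end{equation}

For the orientation $\theta=\pi/2$ one has $W=(u+r_0^2)^2/u$. For $\theta=0$ one has $W=(u+r_0^2)(u+u_1)/(u+u_1+2r_0^2)$, which is increasing. Taking $\Omega\ge0$, we find
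\begin{equation}
\theta=\frac\pi2:\quad\frac{M_J}J\to\begin{cases}\pi T+\dfrac{\Omega^2}{\pi T}&\Omega\le\pi T\,,\\[6pt]2\Omega&\Omega\ge\pi T\,,\end{cases}\qquad\qquad\theta=0:\quad\frac{M_J}J\to\pi T\,.
\end{equation}
Both reduce to the rate $\pi TJ$ obtained in \cite{GZ} at zero density.

\section{Two-point function at short distance}
\label{sec:short}

\subsection{Convergence of the expansion}

We first turn the boundary of $AdS$ into a regular locus of an auxiliary space. The device of reading a singular radial term as extra dimensions goes back to Weinstein \cite{Weinstein}. Define
\begin{equation}
z=\int_u^\infty\frac{du}{2\sqrt P}\,,\qquad s=z^{J-\frac32}P^{-\frac14}\,\psi\,.
\end{equation}
Then $u+\sigma/3=\wp(z)$ is a Weierstrass function, and \eqref{radial} becomes
\begin{gather}
-\partial_z^2\psi-\frac{2J-3}z\,\partial_z\psi+U\psi=(\omega^2-k^2)\psi\,,\nonumber\\
U=P''-\frac{P'^2}{4P}-2JQ_1'-\frac{\cal N}P-\frac{(J-\frac32)(J-\frac52)}{z^2}=\sum_{l\ge0}U_l(\omega)\,z^{2l}\,.\label{U}
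\end{gather}
Primes still denote $u$-derivatives. The double pole at $z=0$ cancels, so $U$ is analytic in $z^2$. It is quadratic in $\omega$. The first power of $\omega$ first appears in $U_1$, and the second in $U_2$.

The $z$-derivatives form the radial Laplacian in $2J-2$ dimensions. Take $Y\in\mathbb R^{2J-2}$ with $|Y|=z$, put $R^2=z^2+|x|^2$, and let $\nabla^2$ be the flat Laplacian in the $2J+2$ coordinates $(Y,x)$. In Euclidean position space $\omega=-\partial_\tau$, and the wave operator is
\begin{equation}
{\cal L}=-\nabla^2+U(z;-\partial_\tau)\,.
\end{equation}
It is elliptic, with analytic coefficients near $Y=0$.

Each Fourier mode of the bulk-to-boundary propagator has $s\sim z^{4-J}$ with the same coefficient. This means $\psi\sim z^{4-2J}$, or $\log z$ for $J=2$, which is the field of a point source in $\mathbb R^{2J-2}$. The propagator is therefore a fundamental solution of $\cal L$, and we normalise it by $\psi\sim R^{-2J}$. For $x\ne0$ we have $s=z^JG(x)+\dots$, so that
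\begin{equation}
G(x)=\psi(Y=0,x)\,.
\end{equation}

We now use Hadamard's theorem \cite{Hadamard}. For a second-order elliptic operator with analytic coefficients in $2J+2$ dimensions, every fundamental solution has the local form ${\cal U}\,\Sigma^{-J}+{\cal V}\log\Sigma+{\cal W}$. Here ${\cal U},{\cal V},{\cal W}$ are analytic, and $\Sigma$ is the squared geodesic distance in the metric defined by the second-order terms. Our metric is $dY^2+d\vec x^{\,2}+(P/Q)\,d\tau^2$. The locus $Y=0$ is flat, and it is totally geodesic because it is fixed by $Y\to-Y$. So $\Sigma=|x|^2$ there and
\begin{equation}\label{Had}
G(x)=\frac{{\cal U}(x)}{|x|^{2J}}+{\cal V}(x)\log|x|^2+{\cal W}(x)\,,
\end{equation}
where all three functions have convergent Taylor series at $x=0$.

\subsection{The expansion to all orders}

We compute the non-analytic terms by the Hadamard-DeWitt method. Below, $\simeq$ denotes equality up to an analytic function. For integer $n$ let
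\begin{equation}\label{Phi}
\Phi_n(R)=\frac1{4^J\Gamma(J)}\int_0^1dt\;t^{n-J-1}e^{-\frac{R^2}{4t}}\simeq\frac{R^{2n-2J}}{4^n\,\Gamma(J)}\times\begin{cases}\Gamma(J-n)&n<J\,,\\[4pt]\dfrac{(-1)^{n-J+1}}{(n-J)!}\log R^2&n\ge J\,.\end{cases}
\end{equation}
The integral gives $\partial_R\Phi_n=-\frac R2\Phi_{n-1}$. The heat equation gives $\nabla^2\Phi_n\simeq-n\Phi_{n-1}$ for $n\ge1$, while $\nabla^2\Phi_0$ supplies the point source. For any polynomial $\alpha(z;\omega)$ in $\omega=-\partial_\tau$, analytic in $z^2$, and $n\ge1$, it follows that
\begin{equation}
{\cal L}(\alpha\,\Phi_n)\simeq\big[(z\partial_z+n)\alpha\big]\Phi_{n-1}-\big[(\nabla_Y^2-U)\alpha\big]\Phi_n\,.
\end{equation}
The action of $\cal L$ on $\sum_n\alpha_n\Phi_n$ therefore telescopes if
\begin{equation}\label{transport}
\alpha_0=1\,,\qquad(z\partial_z+n)\,\alpha_n=(\nabla_Y^2-U)\,\alpha_{n-1}\,.
\end{equation}
We solve this in powers of $z^2$, using $\nabla_Y^2z^{2l}=4l(l+J-2)z^{2l-2}$. The value at $z=0$ is a finite sum over sequences of non-negative integers with $l_0=l_n=0$:
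\begin{equation}\label{paths}
\alpha_n(0;\omega)\equiv\sum_ka_{n,k}\,\omega^k=\sum_{l_1,\dots,l_{n-1}}\;\prod_{i=1}^n\frac{K(l_{i-1},l_i)}{i+2l_i}\,.
\end{equation}
The only non-zero weights are $K(l,l-1)=4l(l+J-2)$ and $K(l,l')=-U_{l'-l}(\omega)$ for $l'\ge l$.

Because $\omega$ is a derivative, we must check that later terms are less singular. By induction on \eqref{transport}, every monomial $z^{2l}\omega^k$ in $\alpha_n$ satisfies
\begin{equation}\label{bound}
3k\le2(n+l)\,.
\end{equation}
Indeed, a step with $\nabla_Y^2$ leaves $n+l$ and $k$ unchanged. A step with $U_{l'}$ raises $n+l$ by $1+l'$ and raises $k$ by at most $\min(l',2)$. Thus $\alpha_n\Phi_n$ has scaling degree at least $\frac43n-2J$.

Truncating the sum at large $n$ then solves the equation up to an error with as many continuous derivatives as we wish. By elliptic regularity, the same is true of the difference between the truncated sum and $\psi$. The non-analytic terms of \eqref{Had} are therefore those of $\sum_{n,k}a_{n,k}(-\partial_\tau)^k\Phi_n(|x|)$.

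It remains to separate the spins. The polynomials $H_S(x)=|x|^SC_S^{(1)}(\xi)$ are harmonic in four dimensions, and
\begin{equation}
(2\tau)^k=\sum_{S+2i=k}\frac{(S+1)\,k!}{i!\,(S+i+1)!}\;H_S(x)\,|x|^{2i}\,.
\end{equation}
We apply this identity with $x$ replaced by $-\partial_x$. From \eqref{Phi} one has
\begin{equation}
H_S(-\partial_x)\,\Phi_n=2^{-S}H_S(x)\,\Phi_{n-S}\,,\qquad\partial_x^2\,\Phi_n\simeq(J-n-1)\,\Phi_{n-1}\,.
\end{equation}
Setting $p=n-S-i$, we obtain
\begin{equation}\label{main}
\boxed{\begin{aligned}
G(x)&\simeq\sum_{p=0}^\infty\sum_{S=0}^{2p}b_{p,S}\;|x|^S\,C_S^{(1)}(\xi)\;\Phi_p(|x|)\,,\\
b_{p,S}&=\sum_{i=0}^{\lfloor(2p-S)/4\rfloor}\frac{(S+1)\,(S+2i)!\;(J-p-S-i-1)_i}{4^{S+i}\;i!\,(S+i+1)!}\;a_{p+S+i,\,S+2i}\,.
\end{aligned}}
\end{equation}
Here $\Phi_p$ stands for the right-hand side of \eqref{Phi}, $(\cdot)_i$ is the rising factorial, and the ranges of $S$ and $i$ follow from \eqref{bound}.

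The term $(p,S)$ is the contribution of operators of twist $2p$ and spin $S$. The terms with $p<J$ are finite in number and give all the power singularities of $G$. Those with $p\ge J$, grouped by degree, form the convergent series ${\cal V}\log|x|^2$. The analytic remainder has twist at least $2J$, where the double-trace operators built from ${\cal O}$ and ${\cal O}^\dagger$ enter. It depends on the condition at the horizon and is determined by \eqref{full}.

\subsection{Explicit terms}

Evaluating \eqref{main} as described in appendix \ref{app}, we find
\begin{align}
\frac1J\log\big(|x|^{2J}G\big)={}&\frac{e_1}2|x|^2-\frac{\eta^2r_1}6\,\xi|x|^3+\Big[\frac{\eta^4}{120}(4\xi^2-1)-\frac{(J+1)E_2}{30(J-2)}\Big]|x|^4\nonumber\\
&-\frac{J\,\eta^2r_1e_1}{20(J-2)}\,\xi|x|^5+g_6\,|x|^6+O(|x|^7)\,,\label{explicit}
\end{align}
where
\begin{align}
g_6={}&\eta^4\xi^2\,\frac{49Jr_1^2+42Je_1-6(J+1)\sigma}{2520(J-2)}-\frac{7J(J+4)E_2e_1+(13J^2+4J+12)E_3}{840(J-2)(J-3)}\nonumber\\
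&+\eta^4\,\frac{2(J^2-J-9)\sigma+7J(J+3)r_1^2-42J(J-2)e_1}{5040(J-2)(J-3)}\,.
\end{align}
This holds as written for $J\ge4$. For $J=2$ and $J=3$ it holds below order $|x|^{2J}$, where the poles in $J$ are replaced by the logarithms of \eqref{main}.

For both orientations of \cite{GZ} we have $\sigma=2r_0^2$, $E_2=-r_0^4/3$ and $E_3=-2r_0^6/27$. The coefficient $r_0^4/90$ found there is thus multiplied by $(J+1)/(J-2)$.

\subsubsection*{\underline{$\theta=\pi/2$}}

Here $r_1=0$ and $e_1=-2r_0^2/3$. The odd terms vanish and
\begin{equation}
g_6=-\frac{(2J^2+20J-3)\,r_0^6}{2835(J-2)(J-3)}-\Big[\frac{(10J+3)\,\xi^2}{630(J-2)}-\frac{8J^2-15J-9}{1260(J-2)(J-3)}\Big]r_0^2\eta^4\,.
\end{equation}
At large $J$ this tends to $-\frac2{2835}r_0^6-\frac1{315}(5\xi^2-2)r_0^2\eta^4$.

\subsubsection*{\underline{$\theta=0$}}

Here $r_1=r_0$ and $e_1=r_0^2/3$. The fifth-order coefficient is $-\frac{J}{60(J-2)}\,\xi\,r_0^3\eta^2$, and
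\begin{equation}
g_6=\frac{(47J^2+92J+24)\,r_0^6}{22680(J-2)(J-3)}+\Big[\frac{(17J-4)\,\xi^2}{840(J-2)}-\frac{J^2-15J+12}{1680(J-2)(J-3)}\Big]r_0^2\eta^4\,.
\end{equation}
At large $J$ this tends to $\frac{47}{22680}r_0^6+\frac1{1680}(34\xi^2-1)r_0^2\eta^4$. In both cases the limits agree with every coefficient of \cite{GZ} through order $|x|^6$.

\subsection{The large $J$ limit at every order}

The agreement persists to all orders. Treat $J$ as a parameter, use the power form of every $\Phi_n$, and write the formal solution as
\begin{equation}
\psi=R^{-2J}e^{f}\,,\qquad f=\sum_{d\ge2}f_d\,.
\end{equation}
Each $f_d$ is a finite sum of monomials $z^{2l}\tau^aR^{2b}$ with $l,a\ge0$ and $2l+a+2b=d$. Its coefficients are rational in $J$. The equation ${\cal L}\psi=0$ becomes
\begin{equation}\label{Ric}
\big(4Jd-R^2\nabla^2\big)f_d=R^2\Big[(\nabla f)^2-\psi^{-1}U\psi\Big]_{\text{degree }d-2}\,.
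\end{equation}
The right-hand side contains only $f_{d'}$ with $d'<d$. It is $O(J^2)$ if these are $O(J)$, because the coefficient of $\omega^k$ in $U$ is $O(J^{2-k})$.

The operator on the left maps $z^{2l}\tau^aR^{2b}$ to
\begin{equation}
\Big[4(d-b)(J-b)-4l(l+J-2)\frac{R^2}{z^2}-a(a-1)\frac{R^2}{\tau^2}\Big]z^{2l}\tau^aR^{2b}\,.
\end{equation}
It is triangular, its entries are $O(J)$, and $d-b\ge d/2>0$. Its inverse is therefore $O(1/J)$, and by induction $f_d=O(J)$ for all $d$.

The leading part of \eqref{Ric} is the Hamilton-Jacobi equation of a null geodesic at $\mu_1=1$. If two of its solutions first differ at degree $d$, the difference is annihilated by $2d-(R^2/z)\partial_z$. It then equals $R^{2d}$ times a function of $x$ of degree $-d$, which is singular on the line $x=0$, $z>0$ unless it vanishes. Both $\lim f/J$ and the action of the geodesic leaving the boundary origin are regular on that line. So at every order, the large $J$ limit of $J^{-1}\log G$ is given by the geodesic.

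\section{Conclusions}

We have shown that the field dual to $\tr Z^J$ obeys the single equation \eqref{master} on every background of $U(1)^3$ gauged supergravity. On the rotating D3-brane with three independent angular momenta, it gives the spectral function \eqref{rho} and the complete non-analytic part \eqref{main} of a convergent short-distance expansion. These results hold for every $J\ge2$ and contain the geodesic expansion of \cite{GZ} as their leading term at large $J$. The corrections are sizeable at moderate charge. At $J=4$, for example, the scalar $|x|^4$ term in \eqref{explicit} is $5/2$ times its geodesic value.

Two questions are left open. We have not found the radius of convergence of the expansion, nor a closed form for its analytic part. Also, operators such as $\tr Z_1^{J_1}Z_2^{J_2}$ are not isolated by the selection rule when $r_1\ne r_2$, and their correlators require a coupled system of equations. Since \eqref{master} does not use planar symmetry, it can be applied as it stands to rotating black holes in global $AdS_5$ with unequal charges.

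\appendix

\section{Intermediate steps for the short-distance expansion}
\label{app}

This appendix gives the steps from \eqref{main} to \eqref{twist2} and \eqref{explicit}. In terms of $\wp=u+\sigma/3$ we have $P=\wp^3+{\sf a}\wp+{\sf b}$ and $Q_1=\wp^2-e_1\wp+e_2e_3$. We use the abbreviations
\begin{equation}
{\sf a}=E_2-\eta^4\,,\qquad{\sf b}=E_3+\tfrac13\eta^4\sigma\,,\qquad{\sf d}=E_2+3e_1^2\,.
\end{equation}
The expansions needed in \eqref{U} are
\begin{gather}
\wp=\frac1{z^2}-\frac{\sf a}5z^2-\frac{\sf b}7z^4+\dots\,,\qquad P''-\frac{P'^2}{4P}=\frac{15}4\wp+\frac{3{\sf a}}{4\wp}+\frac{9{\sf b}}{4\wp^2}+\dots\,,\nonumber\\
\frac{Q_1(Q_1-\eta^4)}P=\wp-2e_1+\frac{\sf d}\wp-\frac{{\sf d}e_1+\eta^4r_1^2}{\wp^2}+\dots\,,\\
\frac{Q_1}P=\frac1\wp-\frac{e_1}{\wp^2}+\dots\,,\qquad\frac uP=\frac1{\wp^2}-\frac\sigma{3\wp^3}+\dots\,.\nonumber
\end{gather}
They give
\begin{align}
U_0&=-2J(J-1)e_1\,,\nonumber\\
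U_1&=-\tfrac15J(J-4)\,{\sf a}+J^2{\sf d}+2J\eta^2r_1\,\omega\,,\nonumber\\
U_2&=-\tfrac17(J+2)(J-6)\,{\sf b}-J^2({\sf d}e_1+\eta^4r_1^2)-2J\eta^2r_1e_1\,\omega-\eta^4\omega^2\,,\\
U_3&=\tfrac13\eta^4\sigma\,\omega^2+\text{lower powers of }\omega\,.\nonumber
\end{align}
A constant term in $U$ multiplies the generating function of the $\alpha_n$ by an exponential. Summing the remaining sequences in \eqref{paths}, we get
\begin{align}
\sum_n\alpha_n(0;\omega)\,t^n=e^{-U_0t}\Big\{1&-\tfrac23(J-1)U_1t^2-\tfrac8{15}J(J-1)U_2t^3\nonumber\\
&+(J-1)\big[\tfrac2{45}(5J-3)U_1^2-\tfrac{16}{35}J(J+1)U_3\big]t^4+\dots\Big\}\,.
\end{align}
The coefficient $a_{n,k}$ contributes to $|x|^{2J}G$ at order $|x|^{2n-k}$. With $\gamma=\frac2{15}J(J-1)[(J-4){\sf a}-5J{\sf d}]$, those needed through sixth order are
\begin{align}
a_{1,0}&=2J(J-1)e_1\,,\qquad a_{2,0}=\tfrac12a_{1,0}^2+\gamma\,,\qquad a_{2,1}=-\tfrac43J(J-1)\eta^2r_1\,,\nonumber\\
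a_{3,0}&=\tfrac16a_{1,0}^3+a_{1,0}\gamma+\tfrac8{15}J(J-1)\big[\tfrac17(J+2)(J-6)\,{\sf b}+J^2({\sf d}e_1+\eta^4r_1^2)\big]\,,\nonumber\\
a_{3,1}&=-\tfrac8{15}J^2(J-1)(5J-7)\,\eta^2r_1e_1\,,\qquad a_{3,2}=\tfrac8{15}J(J-1)\eta^4\,,\\
a_{4,2}&=J(J-1)\eta^4\big[\tfrac{16}{15}J(J-1)e_1+\tfrac8{45}J(5J-3)r_1^2-\tfrac{16}{105}(J+1)\sigma\big]\,.\nonumber
\end{align}
Equation \eqref{main} then gives $b_{0,0}=1$ and
\begin{gather}
b_{1,0}=a_{1,0}\,,\qquad b_{1,1}=\tfrac14a_{2,1}\,,\qquad b_{1,2}=\tfrac1{16}a_{3,2}\,,\qquad b_{2,0}=a_{2,0}+\tfrac14(J-4)\,a_{3,2}\,,\nonumber\\
b_{2,1}=\tfrac14a_{3,1}\,,\qquad b_{2,2}=\tfrac1{16}a_{4,2}\,,\qquad b_{3,0}=a_{3,0}+\tfrac14(J-5)\,a_{4,2}\,.
\end{gather}
The terms with $p=1$ are \eqref{twist2}. Taking the logarithm of the full sum and using $e_1^3+E_2e_1=E_3$ gives \eqref{explicit}.

\end{document}
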